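\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\title{Wigner's Problem for General Potentials:\\ Reflection Operators from the Equations of Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wigner asked in 1950 whether the equations of motion determine the quantum mechanical commutation relations. We answer this question for any number of commuting, unconstrained coordinates and for every polynomial or real analytic potential on $\R^N$. The canonical relations follow if and only if the potential has no mirror symmetry and $\R^N$ is not covered by proper affine subspaces to which the force is tangent. For polynomial potentials without such a covering we find all possible commutation relations: in an irreducible solution the momenta are Dunkl operators. The finite reflection group is not assumed, but is produced by the equations of motion. For central potentials we obtain a much larger family of solutions, labeled by measures on a sphere. We also show that the equations of motion of an atom with at least three electrons imply the canonical relations.
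\end{abstract}

\section{Introduction}

A Wigner quantum system is a system whose position and momentum operators obey the classical equations of motion, with no condition imposed on their commutators. For $N$ degrees of freedom and a potential $V$, with masses and $\hbar$ equal to~1, the requirement is
\begin{equation}
H=\frac12\sum_{j=1}^N p_j^2+V(q),\qquad [H,q_j]=-ip_j,\qquad [H,p_j]=i\,\partial_jV(q).
\label{HL}
\end{equation}
Wigner~\cite{Wigner} asked whether \eqref{HL} implies the canonical commutation relations. For the one-dimensional harmonic oscillator he showed that it does not. His solutions, the paraboson oscillators, satisfy
\begin{equation}
[q,p]=i+(2a-1)\,iR,\qquad a>0,
\label{para}
\end{equation}
where $R$ is a reflection operator~\cite{Ohnuki,Yang}. For some particular power potentials in one dimension the answer is positive~\cite{Putnam,Wigner}.

Most later work has been devoted to constructing solutions. If the two commutators in \eqref{HL} are kept and the expression for $H$ is given up, there are many oscillator models~\cite{Klimyk,Manko}. Among them are the $\mathfrak{su}(1,1)_\gamma$ models of Jafarov, Stoilova and Van der Jeugt~\cite{JSV}, which were the starting point of this paper. They are obtained by adjoining a reflection operator to $\mathfrak{su}(1,1)$, and they have \eqref{para} as a limit. If all of \eqref{HL} is kept and $V$ is quadratic, Lie superalgebras give solutions with non-commuting coordinates~\cite{Palev,SV}.

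For a general potential one takes commuting coordinates, so that $V(q)$ has an unambiguous meaning. The standard non-canonical solutions are then the Dunkl operators~\cite{Dunkl} of a finite reflection group preserving $V$; see~\cite{Junker} for the one-dimensional theory. De Bie, Oste and Van der Jeugt~\cite{DOV} studied the symmetry algebra of an arbitrary solution of the oscillator equations with commuting coordinates. There are also characterizations of Dunkl operators and of their algebra, the rational Cherednik algebra~\cite{BFV,EG}. These start from a given group and an ansatz involving its elements. As far as we know, it has remained open for which potentials Wigner's question has a positive answer, and whether reflection operators are a convenient device or a necessity.

Here we settle the first question for all polynomial and all real analytic potentials on $\R^N$. There are exactly two sources of non-canonical solutions:
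\begin{itemize}\itemsep=0pt
\item $V$ is invariant under the reflection in some hyperplane;
\item $V$ is \emph{ruled}: every point lies on a proper affine subspace to which the force is tangent.
\end{itemize}
The second property is very special; central potentials with $N\ge2$ are the main example. For every polynomial potential that is not ruled, we prove that each irreducible solution of \eqref{HL} with unconstrained coordinates carries a representation of a finite reflection group, and that its momenta are the corresponding Dunkl operators. So in this case reflection operators are a necessity.

Section~\ref{s2} contains the definitions and the two constructions of non-canonical solutions. The main tool is developed in Section~\ref{s3}: the relations between the force and the commutators $[q_j,p_k]$ are inherited by all iterated derivatives of the force along itself. The principal results, Theorems~\ref{T1} and~\ref{T2}, are proved in Section~\ref{s4}, and special cases are listed in Section~\ref{s5}. Section~\ref{s6} deals with central potentials. In Section~\ref{s7} we pass to non-polynomial potentials, including the Coulomb potential of an atom. The last section records what remains open.

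\section{Wigner systems, mirrors and ruled potentials}\label{s2}

Unless stated otherwise, $V$ is a real polynomial on $\R^N$. We write $F=\nabla V$ and $\{A,B\}=AB+BA$. The product $u\cdot v=\sum u_jv_j$ is bilinear, also for complex vectors.

\begin{definition}
A \emph{Wigner system} for $V$ is a nonzero complex inner product space $\cD$ with symmetric operators $q_j,p_j\colon\cD\to\cD$ $(j=1,\dots,N)$, such that the $q_j$ commute and \eqref{HL} holds. It is called
\begin{itemize}\itemsep=0pt
\item \emph{unconstrained}, if $u(q)$ is injective for every nonzero polynomial $u$;
\item \emph{irreducible}, if $0$ and $\cD$ are the only subspaces invariant under all $q_j$ and $p_j$;
\item \emph{canonical}, if $[q_j,p_k]=i\delta_{jk}$ and $[p_j,p_k]=0$.
\end{itemize}
\end{definition}

A system is unconstrained whenever its coordinates have an absolutely continuous joint spectral measure, of any multiplicity. Some condition of this kind is needed to make Wigner's question meaningful, since $q=x_0$, $p=0$ solves \eqref{HL} at every critical point $x_0$ of $V$.

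\begin{definition}
A \emph{mirror} of $V$ is an orthogonal reflection $s$ in an affine hyperplane with $V\circ s=V$. An \emph{invariant flat} is an affine subspace $L$ such that $F$ is tangent to $L$ at all points of $L$. The potential is \emph{ruled} if every point of $\R^N$ lies on an invariant flat of dimension less than $N$.
\end{definition}

For vector fields $E$ and $E'$ put $\nabla_EE'=\sum_jE_j\partial_jE'$. Let $\cE$ be the smallest real vector space of vector fields that contains $F$ and is closed under this product, and let $\cE(x)\subset\R^N$ be the space of their values at $x$. Write $D^mF$ for the $m$th derivative of $F$, a symmetric $m$-linear map. Then
\begin{equation}
D^mF\big(E^{1},\dots,E^{m}\big)\in\cE\qquad\text{for all } E^{1},\dots,E^{m}\in\cE .
\label{trees}
\end{equation}
This follows by induction on $m$, on applying $\nabla_E$ and the product rule. These fields are the elementary differentials of numerical analysis~\cite{HLW}.

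\begin{proposition}\label{P1}
Let $V$ be real analytic on $\R^N$.
\begin{itemize}\itemsep=0pt
\item[(a)] $V$ is ruled if and only if $\cE(x)\ne\R^N$ for all $x$.
\item[(b)] If $V$ has a mirror or is ruled, it admits an unconstrained Wigner system that is not canonical.
\end{itemize}
\end{proposition}

\begin{proof}
(a) All fields in $\cE$ are tangent to every invariant flat, which gives one implication. Conversely, let $n<N$ be the maximal dimension of $\cE(x)$. It is attained on a dense open set $O$. The distribution $\cE(x)$ on $O$ is closed under $\nabla$, so it is integrable and its leaves are totally geodesic. Thus the leaf through $x$ is an open piece of $x+\cE(x)$. By analyticity $F$ is tangent to the whole of this flat. Since the Grassmannian is compact, a point outside $O$ lies on a limit of such flats, which is again invariant.

(b) If $V$ has a mirror, choose orthonormal coordinates in which it is $x_1\mapsto-x_1$, and let $R$ be the induced operator on functions. For $\kappa>0$ take
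\[
\cD=C_c^\infty(\R^N)\subset L^2\big(|x_1|^{2\kappa}dx\big),\qquad q_j=x_j,\qquad ip_j=\partial_j+\delta_{j1}\frac{\kappa}{x_1}(1-R).
\]
This is the well known solution of~\cite{Dunkl,Yang}, with $[q_1,p_1]=i+2i\kappa R$.

If $V$ is ruled, fix $x_0\in O$ and a small ball $B$ around $x_0$ in $x_0+\cE(x_0)^\perp$. Choose an orthonormal basis $e_1(\tau),\dots,e_n(\tau)$ of $\cE(\tau)$ that depends analytically on $\tau\in B$. On $\cD=C_c^\infty(B\times\R^n)\subset L^2(d\tau\,d\xi)$ put
\[
q=\tau+\sum_m\xi_me_m(\tau),\qquad p=-i\sum_me_m(\tau)\frac{\partial}{\partial\xi_m}.
\]
The equations \eqref{HL} hold because $F(q)\in\cE(\tau)$. The matrix $i[p_j,q_k]$ is the projection onto $\cE(\tau)$, so the system is not canonical. The analytic map $(\tau,\xi)\mapsto q$ has nonzero Jacobian at $(x_0,0)$, and hence almost everywhere. So the spectral measure of $q$ is absolutely continuous.
\end{proof}

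\section{The commutators and the force field}\label{s3}

Consider an arbitrary Wigner system, and put $T=\frac12\sum p_j^2$. The deviation from the canonical relations is measured by the symmetric operators
\[
c_{jk}=i[p_j,q_k]-\delta_{jk}.
\]
We begin by differentiating commutators in time, a device due to Feynman~\cite{Dyson,HS}. Apply the derivation $i[H,\cdot\,]$ once and then twice to $[q_j,q_k]=0$. Since $F(q)$ commutes with $q$, this gives
\begin{equation}
c_{jk}=c_{kj},\qquad [p_j,p_k]=0 .
\label{sym}
\end{equation}
So the momenta commute automatically, and \eqref{HL} takes the form
\begin{equation}
i[T,q_j]=p_j,\qquad i[p_j,V(q)]=F_j(q).
\label{split}
\end{equation}
The Jacobi identity, \eqref{sym} and the first equation in \eqref{split} yield
\begin{equation}
[q_j,c_{kl}]=[q_k,c_{jl}],\qquad [p_j,c_{kl}]=[p_k,c_{jl}],\qquad \sum_j\{p_j,c_{jk}\}=0 .
\label{basic}
\end{equation}

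Let polynomials in two vector variables $x$, $y$ act on operators by
\[
\big(u(x)v(y)\big)\star A=u(q)\,A\,v(q),
\]
and put $d=x-y$. Thus $d_j\star A=[q_j,A]$. If $u(x)-u(y)=\sum_ku_k(x,y)\,d_k$, then $u_k(x,x)=\partial_ku(x)$, and therefore
\begin{equation}
i[p_j,u(q)]=\partial_ju(q)+\sum_ku_k\star c_{jk}.
\label{leib}
\end{equation}
We shall study the module and the ideal
\begin{gather*}
\cN=\Big\{h\in\C[x,y]^N:\ \sum_jh_j\star c_{jk}=0\ \text{ for all }k\Big\},\\
I=\big\{h\in\C[x,y]:\ h\star c_{jk}=0\ \text{ for all }j,k\big\}.
\end{gather*}
In operator identities we abbreviate $E_j(q)$ to $E_j$.

\begin{definition}
A real polynomial vector field $E$ is \emph{admissible} if, for all indices,
\begin{equation}
\sum_j\{E_j,c_{jk}\}=0,\qquad [E_j,c_{kl}]=[E_k,c_{jl}].
\label{adm}
\end{equation}
\end{definition}

With $\epsilon_j$ the standard basis vectors, \eqref{adm} says that $\cN$ contains
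\begin{equation}
E(x)+E(y)\qquad\text{and}\qquad \big(E_j(x)-E_j(y)\big)\epsilon_k-\big(E_k(x)-E_k(y)\big)\epsilon_j .
\label{admN}
\end{equation}
Let $\delta_E=\sum_j\big(E_j(x)\partial_{x_j}+E_j(y)\partial_{y_j}\big)$ act componentwise on $\C[x,y]^N$. The next proposition is the key to everything that follows.

\begin{proposition}\label{P2}
If $E$ is admissible, then $\delta_E\cN\subset\cN$. Every field in $\cE$ is admissible.
\end{proposition}

\begin{proof}
For any field $E$ put $\hat E=\frac12\sum_l\{p_l,E_l\}$. Then
\begin{equation}
i[\hat E,q_k]=E_k+\frac12\sum_l\{E_l,c_{lk}\}.
\label{Eq}
\end{equation}
We first show that $F$ is admissible. By \eqref{split} we have $\hat F=i[T,V(q)]$, so
\[
i[\hat F,q_k]=i\big[i[T,q_k],V(q)\big]=F_k .
\]
By \eqref{Eq}, this is the first condition in \eqref{adm}. Since the momenta commute, $[p_k,F_j]=i[p_k,[p_j,V(q)]]$ is symmetric in $j$ and $k$. Taking the commutator with $q_l$ gives the second condition.

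Now let $E$ be admissible. By \eqref{Eq} we have $i[\hat E,q_k]=E_k$, and hence
\begin{equation}
i[\hat E,u(q)]=(E\cdot\nabla u)(q)
\label{chain}
\end{equation}
for every polynomial $u$. Put $\Theta_{lk}=[p_l,E_k]-[p_k,E_l]$. The second condition in \eqref{adm} says precisely that $\Theta_{lk}$ commutes with all coordinates. Using \eqref{basic} and \eqref{adm} we compute
\begin{align*}
2[\hat E,c_{jk}]&=\sum_l\Big(\{[p_l,c_{jk}],E_l\}+\{p_l,[E_l,c_{jk}]\}\Big)\\
&=\sum_l\Big(\{[p_k,c_{jl}],E_l\}+\{p_l,[E_k,c_{jl}]\}\Big)\\
&=\Big[p_k,\sum_l\{c_{jl},E_l\}\Big]+\Big[E_k,\sum_l\{p_l,c_{jl}\}\Big]+\sum_l\{c_{jl},\Theta_{lk}\}
=\sum_l\{c_{jl},\Theta_{lk}\}.
\end{align*}
Let $h\in\cN$ and apply $i[\hat E,\cdot\,]$ to $\sum_jh_j\star c_{jk}=0$. By \eqref{chain}, and since $\Theta_{lk}$ commutes with the coordinates, the result is
\[
\sum_j(\delta_Eh_j)\star c_{jk}+\frac i2\sum_l\Big\{\sum_jh_j\star c_{jl},\,\Theta_{lk}\Big\}=0 .
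\]
The second term vanishes because $h\in\cN$. Thus $\delta_Eh\in\cN$.

Finally, $\delta_E$ maps the vectors \eqref{admN} of a field $E'$ to those of $\nabla_EE'$. So the admissible fields form a vector space that contains $F$ and is closed under $\nabla$.
\end{proof}

It follows that, for all $E,E^1,\dots,E^N\in\cE$, the ideal $I$ contains
\begin{gather}
V(x)-V(y),\qquad \det\big(E^m_j(x)+E^m_j(y)\big)_{m,j},\label{I1}\\
d\cdot\big(E(x)+E(y)\big),\qquad d_k\big(E_j(x)-E_j(y)\big)-d_j\big(E_k(x)-E_k(y)\big).\label{I2}
\end{gather}
The first element comes from $[[p_j,V(q)],q_k]=0$, and the second from \eqref{admN} by Cramer's rule. For \eqref{I2}, note that $d_j\star c_{kl}=d_k\star c_{jl}$ by \eqref{basic}, so $h\in\cN$ implies $d\cdot h\in I$.

To solve these equations we use reflections with coefficients in a commutative ring. If $\alpha\cdot\alpha$ is invertible, put
\begin{equation}
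s(z)=z-2\,\frac{\alpha\cdot z-b}{\alpha\cdot\alpha}\,\alpha ,
\label{refl}
\end{equation}
and let $s_0$ be the linear part of $s$.

\begin{lemma}\label{L1}
Let $A$ be a commutative local $\R$-algebra, and let $x,y\in A^N$ be a common zero of all elements \eqref{I1} and \eqref{I2}. Suppose that $\det\big(E^m_j(x)\big)$ is invertible for some $E^1,\dots,E^N\in\cE$. Then $y=s(x)$ for a reflection \eqref{refl} over $A$ with $\alpha_l=1$ for some $l$. Moreover, $V\circ s$ and $V$ have the same Taylor coefficients at $x$.
\end{lemma}

\begin{proof}
If all $d_l$ were in the maximal ideal, the determinant in \eqref{I1} would be invertible. So some $d_l$ is invertible. Put $\alpha=d/d_l$ and $b=\alpha\cdot(x+y)/2$. By \eqref{I2}, for each $E\in\cE$ there is a $\lambda\in A$ with
\[
E(x)-E(y)=\lambda\alpha,\qquad 2\,\alpha\cdot E(x)=\lambda\,\alpha\cdot\alpha .
\]
The vectors $E^m(x)$ form a basis of $A^N$, so $\alpha_l=1$ is a multiple of $\alpha\cdot\alpha$. Hence $s$ is defined, $y=s(x)$, and $E(y)=s_0E(x)$ for all $E\in\cE$. Applied to the fields \eqref{trees}, this gives
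\[
D^mF(y)(s_0v_1,\dots,s_0v_m)=s_0\,D^mF(x)(v_1,\dots,v_m)\qquad (m\ge0),
\]
first for basis vectors $v_i$ and then for all $v_i\in A^N$. Together with $V(x)=V(y)$, this is the last assertion.
\end{proof}

\section{The commutation relations for a polynomial potential}\label{s4}

Suppose that $V$ is not ruled. By Proposition~\ref{P1} we can fix $E^1,\dots,E^N\in\cE$ such that the polynomial $\Delta(x)=\det\big(E^m_j(x)\big)$ is nonzero.

\begin{lemma}\label{L2}
For each $l$, the equation $V\circ s=V$ defines a finite reduced scheme in the space of complex $(\alpha,b)$ with $\alpha_l=1$ and $\alpha\cdot\alpha\ne0$. All its points are real, and the mirrors of $V$ generate a finite group $W$.
\end{lemma}

\begin{proof}
For the first statement it suffices to show that every Zariski tangent space is zero. Let $(\alpha',b')\neq0$, with $\alpha'_l=0$, be a tangent vector at $(\alpha,b)$. Put $\ell=\alpha\cdot z-b$ and $\ell'=\alpha'\cdot z-b'$. The corresponding variation $s'$ of \eqref{refl} satisfies
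\[
s_0\,s'(z)=\frac{2}{\alpha\cdot\alpha}\,(\ell'\alpha-\ell\alpha').
\]
Since $F(s(z))=s_0F(z)$, the linearized equation $F(s(z))\cdot s'(z)=0$ becomes $F\cdot(\ell'\alpha-\ell\alpha')=0$. Now $\ell'$ is not a multiple of $\ell$. So each point $z$ with $\ell(z)\ne0$ lies on a complex hyperplane $\ell'=t\ell$, and $F$ is tangent to this hyperplane. Then all fields in $\cE$ are tangent to it, and $\Delta(z)=0$. This contradicts $\Delta\neq0$.

Thus only finitely many complex reflections \eqref{refl} preserve $V$. They form a set of involutions that is stable under mutual conjugation, so they generate a finite group by Dietzmann's lemma~\cite[14.5.7]{Robinson}. If $s$ is one of them, so is its complex conjugate $\bar s$. The linear part of $\bar ss$ is the positive definite matrix $s_0^*s_0$, and it has finite order, so it is the identity. Then $\bar ss$ is a translation of finite order, and $\bar s=s$.
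\end{proof}

\begin{proposition}\label{P3}
In an unconstrained Wigner system, $I$ contains every polynomial $h(x,y)$ that vanishes on the graphs $y=s(x)$ of all mirrors of $V$.
\end{proposition}

\begin{proof}
Let $A$ be the localization of $\C[x,y]/I$ at a maximal ideal that does not contain $\Delta(x)$. Lemma~\ref{L1} gives a reflection $s$ over $A$ with $y=s(x)$. As $V$ is a polynomial, it also gives $V\circ s=V$. So $(\alpha,b)$ defines a homomorphism to $A$ from the coordinate ring of the scheme in Lemma~\ref{L2}. That ring is a finite product of copies of $\C$, and $A$ is local, so $\alpha$ and $b$ are constants. Hence $s$ is a mirror of $V$, and $h=0$ in $A$.

This holds for all such maximal ideals, so $\Delta(x)^mh\in I$ for some $m$ by the Nullstellensatz. Since $\Delta(q)$ is injective, $h\in I$.
\end{proof}

If there is no mirror, we may take $h=1$, and then $c_{jk}=0$. Together with \eqref{sym} and Proposition~\ref{P1}, this answers Wigner's question.

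\begin{theorem}\label{T1}
Let $V$ be any real polynomial on $\R^N$. Every unconstrained Wigner system for $V$ is canonical if and only if $V$ has no mirror and is not ruled.
\end{theorem}

We continue with an unconstrained system for a potential that is not ruled, and determine the commutators when mirrors are present. Choose a fixed point of $W$ as origin. Let $\alpha_s$ be a unit normal of the mirror $s$, and write $q_v=v\cdot q$ and $p_v=v\cdot p$.

If $u$ is a $W$-invariant polynomial, then $u(q)$ commutes with all $c_{jk}$ by Proposition~\ref{P3}. Hence $[p_j,u(q)]$ commutes with the coordinates, and $\operatorname{ad}u(q)$ is locally nilpotent on the algebra generated by the $q_j$ and $p_j$. The nonzero invariants therefore form an Ore set~\cite[Chapter~4]{KL}. Every nonzero polynomial divides one of them. So this algebra acts on the space
\[
\widetilde\cD=\C(q)\otimes_{\C[q]}\cD\ \supset\ \cD ,
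\]
on which all rational functions of $q$ are defined.

\begin{theorem}\label{T2}
Let $V$ be a real polynomial that is not ruled, and let $\cD$ be an unconstrained Wigner system for $V$.
\begin{itemize}
\item[(a)] There are operators $P_j$ on $\widetilde\cD$ with $[q_j,P_k]=i\delta_{jk}$ and $[P_j,P_k]=0$, and an operator $t_s$ for each mirror $s$, such that
\begin{gather}
p_v=P_v+i\sum_s\frac{\alpha_s\cdot v}{\alpha_s\cdot q}\,t_s,\qquad c_{jk}=2\sum_s\alpha_{s,j}\alpha_{s,k}\,t_s,\label{dunkl}\\
t_sq_v=q_{sv}t_s,\qquad t_sP_v=P_{sv}t_s,\qquad t_sp_v=p_{sv}t_s,\qquad t_st_r=t_rt_{rsr}.\label{trel}
\end{gather}
\item[(b)] Suppose that $\cD$ is irreducible. Then there are a reflection subgroup $W'\subset W$, a unitary representation $g\mapsto R_g$ of $W'$ on $\cD$, and a positive conjugation invariant function $\kappa$ on the set $S$ of reflections of $W'$, such that
\begin{equation}
\begin{gathered}
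R_gq_v=q_{gv}R_g,\qquad R_gp_v=p_{gv}R_g,\qquad [q_j,q_k]=[p_j,p_k]=0,\\
[q_j,p_k]=i\delta_{jk}+2i\sum_{s\in S}\kappa_s\,\alpha_{s,j}\alpha_{s,k}\,R_s .
\end{gathered}
\label{cher}
\end{equation}
Conversely, the relations \eqref{cher} imply \eqref{HL}.
\end{itemize}
\end{theorem}

The relations \eqref{cher} define the rational Cherednik algebra of $W'$~\cite{EG}. The canonical case is $W'=\{1\}$. Every $W'$ and $\kappa$ occurs, through the Dunkl operators in $L^2\big(\prod_{s\in S}|\alpha_s\cdot x|^{2\kappa_s}dx\big)$~\cite{DX}. Negative multiplicities are included, because their signs can be absorbed in $R$.

\begin{proof}
(a) The ring $\C(x)[y]$ acts by $\star$ on the operators in $\widetilde\cD$. For $g\in W$ let $\mathfrak m_g$ be the maximal ideal generated by the components of $y-g^{-1}x$. Say that an operator has \emph{type} $g$ if a power of $\mathfrak m_g$ annihilates it. Types multiply under composition. Since the $\mathfrak m_g$ are distinct, a sum of operators of different types vanishes only if each term vanishes.

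By Proposition~\ref{P3} and the Chinese remainder theorem, $c_{jk}=\sum_sc^s_{jk}$ with $\mathfrak m_s\star c^s_{jk}=0$. On $c^s_{jk}$ the vector $d$ acts as $2(\alpha_s\cdot x)\alpha_s$. So \eqref{sym} and \eqref{basic} show that $\alpha_{s,l}\,c^s_{jk}$ is symmetric in $j,k,l$. Hence $c^s_{jk}=2\alpha_{s,j}\alpha_{s,k}t_s$, where $t_sq_v=q_{sv}t_s$. Put
\[
A_v=\sum_s\frac{\alpha_s\cdot v}{\alpha_s\cdot q}\,t_s,\qquad P_v=p_v-iA_v .
\]
Then $[A_j,q_k]=-c_{jk}$, so $i[P_j,q_k]=\delta_{jk}$. In particular, $P_v$ has type $1$.

We now split the relations
\begin{gather}
0=[p_v,p_w]=[P_v,P_w]+i\big([P_v,A_w]-[P_w,A_v]\big)-[A_v,A_w],\label{pp}\\
0=\sum_j\{P_j+iA_j,c_{jk}\}\label{pc}
\end{gather}
into types. With $\omega(\alpha,\beta)=(\alpha\cdot v)(\beta\cdot w)-(\alpha\cdot w)(\beta\cdot v)$ we have
\begin{equation}
[A_v,A_w]=\sum_{s,r}\frac{\omega(\alpha_s,\alpha_r)}{(\alpha_s\cdot q)(s\alpha_r\cdot q)}\,t_st_r .
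\label{AA}
\end{equation}
The terms with $s=r$ vanish, so the type $1$ part of \eqref{pp} is $[P_v,P_w]=0$. A product $sr$ is never a reflection. Hence the type $s$ part of \eqref{pp}, with $w=\alpha_s$ and $v\perp\alpha_s$, gives $[P_v,t_s]=0$. The type $s$ part of \eqref{pc} gives $\{P_{\alpha_s},t_s\}=0$. Together these say that $t_sP_v=P_{sv}t_s$ for all $v$.

Next fix mirrors $s\ne r$ and put $g=sr$. By \eqref{pp}, the type $g$ part of \eqref{AA} vanishes. The products $X=t_{s'}t_{r'}$ occurring in it all satisfy $XP_v=P_{gv}X$. Such operators are linearly independent over $\C(q)$ as soon as they are so over $\C$. Indeed, a relation $\sum f_m(q)X_m=0$ implies $\sum(\partial_jf_m)(q)X_m=0$ for all $j$, so a shortest relation with $f_1=1$ has constant coefficients.

We may therefore regard the type $g$ part of \eqref{AA} as a vector valued rational function of $x$, and take its residue along $\alpha_s\cdot x=0$. A pair $(s',r')$ with $s'r'=g$ contributes only if $s'=s$ or $s'r's'=s$. These pairs are $(s,r)$ and $(r,rsr)$. We may use $r\alpha_s$ as normal of $rsr$, and $\omega(\alpha_r,r\alpha_s)=-\omega(\alpha_s,\alpha_r)$. So the residue is
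\[
\frac{\omega(\alpha_s,\alpha_r)}{\alpha_r\cdot x}\,\big(t_st_r-t_rt_{rsr}\big).
\]
Choosing $v,w$ with $\omega(\alpha_s,\alpha_r)\ne0$, we get $t_st_r=t_rt_{rsr}$. This implies $t_rA_v=A_{rv}t_r$, and hence $t_rp_v=p_{rv}t_r$.

(b) By \eqref{trel}, the kernel of $t_s$ in $\cD$ is invariant, and $t_s\cD$ is either zero or an irreducible invariant subspace of $\widetilde\cD$. Every nonzero invariant subspace of $\widetilde\cD$ contains nonzero vectors of $\cD$, as one sees by clearing denominators. So either $t_s=0$, or $t_s$ maps $\cD$ bijectively onto itself. Let $S$ be the set of mirrors of the second kind.

Let $s\in S$. The operator $t_s^2$ commutes with all $q_j$ and $p_j$, and $\cD$ has countable dimension. By Dixmier's form of Schur's lemma~\cite[0.5.2]{Wallach}, $t_s^2$ is a nonzero scalar.

To see that $t_s$ is symmetric, take $h=\prod_{r\ne s}(y-rx)\cdot(y-rx)$, where $r$ runs over the other mirrors, and put $u(x)=h(x,sx)$. The polynomial $h$ is real and symmetric in $x$ and $y$, and $u=u\circ s\ne0$. Therefore
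\[
u(q)t_s=t_su(q)=\frac12\,h\star\sum_{j,k}\alpha_{s,j}\alpha_{s,k}c_{jk}
\]
is a symmetric operator. So the space of all $\chi\in\cD$ with $\langle t_s\phi,\chi\rangle=\langle\phi,t_s\chi\rangle$ for all $\phi\in\cD$ contains $u(q)\cD$. This space is invariant by \eqref{trel}, and hence equals $\cD$.

Thus $t_s=\kappa_sR_s$, with $\kappa_s>0$ and $R_s$ a unitary involution. For $r,s\in S$ the last relation in \eqref{trel} gives
\[
rsr\in S,\qquad \kappa_{rsr}=\kappa_s,\qquad R_rR_sR_r=R_{rsr}.
\]
So the vectors $\pm\alpha_s$ $(s\in S)$ form a root system, and $S$ is the set of reflections of the group $W'$ that it generates. If $(sr)^m=1$, then $r=(sr)^{m-1}s$, and the right hand side is an iterated conjugate. Hence $R_r=(R_sR_r)^{m-1}R_s$, that is, $(R_sR_r)^m=1$. By the Coxeter presentation of $W'$, and since every reflection is conjugate to a simple one~\cite[Chapter~1]{Humphreys}, the map $s\mapsto R_s$ extends to a representation of $W'$. This proves \eqref{cher}.

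Conversely, assume \eqref{cher}. From $\{p_{\alpha_s},R_s\}=0$ we get $\sum_j\{p_j,c_{jk}\}=0$, which is the first equation in \eqref{split}. The second follows from \eqref{leib}, since $V(x)=V(sx)$ implies $\sum_kV_k(x,sx)\alpha_{s,k}=0$.
\end{proof}

The inner product was not used in Proposition~\ref{P3} or in Theorem~\ref{T2}(a). These statements therefore hold for non-unitary solutions too.

\section{Special cases}\label{s5}

For $N=1$, only constant potentials are ruled. So for a nonconstant polynomial $V$, the equations of motion imply $[q,p]=i$ in all unconstrained systems if and only if $V$ is not even about any point. If $V$ is even about the origin, the only alternative in an irreducible system is $[q,p]=i+2i\kappa R$. This is the relation \eqref{para}. It is thus the general solution for every even polynomial potential, and not only for the oscillator.

For $N>1$ it is usually easy to see that $V$ is not ruled. Take $E^1=F$ and $E^{m+1}=\nabla_FE^m$. If $V=\sum_jx_j^n+(\text{terms of lower degree})$ with $n\ge3$, the leading term of $E^m_j$ is a nonzero multiple of $x_j^{m(n-2)+1}$, with a factor independent of $j$. The leading part of $\Delta$ is then a nonzero determinant of Vandermonde type. Consequently, the ruled potentials of degree at most $n$ lie in a proper algebraic subset. Moreover, invariance under a given reflection imposes more than $N$ linear conditions, whereas reflections depend on $N$ parameters. So \emph{for almost every potential of a given degree $n\ge3$, the equations of motion determine the commutation relations}.

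For the oscillator $V=\frac12\sum\omega_j^2x_j^2$ with distinct frequencies $\omega_j>0$, we have $E^m_j=\omega_j^{2m}x_j$, and again $\Delta\ne0$. The mirrors are the coordinate reflections. So $[q_j,p_k]=i\delta_{jk}(1+2\kappa_jR_j)$, with $\kappa_j\geq0$, is the only possibility in an irreducible unconstrained system.

As a last example, take anharmonic oscillators coupled along the edges of a connected graph with $N\ge3$ vertices:
\[
V=\sum_j\big(x_j^4+\beta x_j^2\big)+\lambda\sum_{\{j,k\}\ \text{edge}}(x_j-x_k)^2,\qquad\lambda\ne0 .
\]
This potential is not ruled. Comparing quartic and cubic terms shows that a mirror must be a signed permutation. The quadratic terms then force it to be a signed transposition that preserves the graph. For a chain with $N\ge4$ there is none, and the canonical relations follow. For the complete graph the mirrors are the transpositions $x_j\leftrightarrow x_k$. In an irreducible system the particles then split into groups, each obeying the exchange algebra of the Calogero model~\cite{BHV,Poly}. By Theorem~\ref{T2}, the equations of motion allow nothing else.

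\section{Central potentials and the isotropic oscillator}\label{s6}

Central potentials are ruled for $N\ge2$, and they behave quite differently. We first show that they all have the same solutions.

\begin{proposition}\label{P4}
Let $V=U(x\cdot x)$, where $U$ is a nonconstant polynomial. The unconstrained Wigner systems for $V$ are the same as those for $\frac12\,x\cdot x$.
\end{proposition}

\begin{proof}
Only the second equation in \eqref{split} involves $V$. Put $\rho=x\cdot x$, $\sigma=y\cdot y$ and $Q=(U(\rho)-U(\sigma))/(\rho-\sigma)$. By \eqref{leib}, this equation says that $Q\,(x+y)\in\cN$. For the oscillator it says that $x+y\in\cN$. So we must show that the first condition implies the second, and we may assume $n=\deg U\ge2$.

By Proposition~\ref{P2}, and since $F(x)+F(y)\in\cN$, we have $(\delta_FQ)(x+y)\in\cN$. Now $\delta_F\rho=4\rho U'(\rho)$. So $\delta_FQ$ is congruent modulo $Q$ to the divided difference $\widetilde Q$ of $4\rho U'(\rho)^2$. The leading parts of $Q$ and $\widetilde Q$ are multiples of
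\[
\frac{\rho^n-\sigma^n}{\rho-\sigma}\qquad\text{and}\qquad\frac{\rho^{2n-1}-\sigma^{2n-1}}{\rho-\sigma},
\]
which are coprime. Hence $Q$ and $\widetilde Q$ are coprime, and the ideal they generate contains a nonzero polynomial $f(\rho)$. Then $f(\rho)(x+y)\in\cN$. Since the system is unconstrained, $x+y\in\cN$.
\end{proof}

Let now $V=\frac12\,x\cdot x$. Call a Wigner system \emph{scalar} if $H$ has a lowest eigenvalue $a$, with a unit eigenvector $\Omega$ such that $\cD=\C[q]\Omega$. We exclude the trivial system $q=p=0$.

Let $a>0$, and let $\mu$ be a probability measure on the sphere $S^{N-1}$ that is even, i.e.\ invariant under $\theta\mapsto-\theta$. In polar coordinates $x=r\theta$ put
\[
d\nu=\frac{2}{\Gamma(a)}\,r^{2a-1}e^{-r^2}\,dr\,d\mu(\theta).
\]
Let $\cD$ be the space of polynomials in $L^2(\nu)$. Let $\cD_n$ consist of those of degree at most $n$ that are orthogonal to all polynomials of degree less than $n$. Define
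\begin{equation}
q_j=x_j,\qquad H=a+n\ \text{ on }\cD_n,\qquad p_j=i[H,q_j].
\label{model}
\end{equation}
Orthogonal polynomials for homogeneous even weights are a classical subject~\cite{DX}. The point here is that all of them solve Wigner's problem.

\begin{theorem}\label{T3}
The construction \eqref{model} is a bijection from the pairs $(a,\mu)$ onto the unitary equivalence classes of scalar Wigner systems for the isotropic oscillator.
\end{theorem}

\begin{proof}
Start from $(a,\mu)$. Since $\nu$ is even, $q_j$ maps $\cD_n$ into $\cD_{n+1}\oplus\cD_{n-1}$. This gives the two commutators in \eqref{HL}. It also shows that $\frac12(p\cdot p+q\cdot q)$ is the block diagonal part of $q\cdot q$. Integration by parts in $r$ gives
\begin{equation}
\int x\cdot\nabla u\,d\nu=2\int(x\cdot x-a)\,u\,d\nu .
\label{parts}
\end{equation}
Take $u=\bar\phi\psi$ with $\phi,\psi\in\cD_n$. By orthogonality the left hand side is $2n\langle\phi,\psi\rangle$. So the block diagonal part of $q\cdot q$ is $H$, and we have a scalar Wigner system with $\Omega=1$. Its ground state is unique up to a phase, and determines $a$ and the moments of $\mu$. So the map is injective.

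Conversely, take a scalar system and put $b_j^\pm=(q_j\mp ip_j)/\sqrt2$. Then $[H,b_j^\pm]=\pm b_j^\pm$ and $b_j^-\Omega=0$. Put $K=\sum_j(b_j^-)^2$ and
\[
M=H+K-a=q\cdot q+i\hat F-a .
\]
We have $M\Omega=0$, and $[M,q_j]=q_j$ by \eqref{chain}. So $M$ multiplies $u(q)\Omega$ by $n$ when $u$ is homogeneous of degree $n$. Since $[M,K]=-2K$, the operator $K$ lowers the degree by two. Hence $H=a+M-K$ preserves the filtration by degree, and acts as $a+n$ on its $n$th quotient. Being symmetric, $H$ equals $a+n$ on the orthogonal polynomials of degree $n$.

It remains to identify the functional $L(u)=\langle\Omega,u(q)\Omega\rangle$. It vanishes on odd polynomials, because each $q_j$ changes the energy by $\pm1$. From $M+M^\dagger=2(q\cdot q-a)$ we get
\[
L\big((x\cdot x)\,u\big)=\Big(a+\frac n2\Big)L(u)
\]
for $u$ homogeneous of degree $n$. In particular $a=L(x\cdot x)>0$, as the system is not trivial. For such $u$ define $L_0(u)=L(u)\,\Gamma(a)/\Gamma(a+n/2)$. Then $L_0$ vanishes on the ideal generated by $x\cdot x-1$. Modulo this ideal, every polynomial is the sum of an even and an odd homogeneous polynomial, so $L_0(\bar uu)\ge0$ for all $u$. In the Hilbert space defined by $L_0$, the $x_j$ are commuting bounded self-adjoint operators with $\sum x_j^2=1$. By the spectral theorem, $L_0$ is integration against a probability measure $\mu$ on $S^{N-1}$. This measure is even, and $L(u)=\int u\,d\nu$.
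\end{proof}

For $N=1$ there is only one $\mu$, and one recovers the paraboson oscillator with ground state energy $a$. The usual Dunkl oscillators correspond to $d\mu\propto\prod_s|\alpha_s\cdot\theta|^{2\kappa_s}d\theta$ and $a=N/2+\sum_s\kappa_s$. For $N\ge2$, however, $\mu$ is arbitrary and independent of $a$. If no nonzero homogeneous polynomial vanishes on the support of $\mu$, the system is unconstrained. By Proposition~\ref{P4}, the same $q$ and $p$ then solve \eqref{HL} for every central polynomial potential.

\section{Further potentials}\label{s7}

The criterion of Theorem~\ref{T1} is not limited to polynomials. Let $V$ be a smooth real function on an open set $G\subset\R^N$. Let $\cO$ be the algebra of functions on $G$ generated by the coordinates, by $V$ and all its derivatives, and by $C_c^\infty(G)$.

By a \emph{regular} Wigner system we mean a solution of \eqref{HL} with the following properties. The space $\cD$ is dense in a Hilbert space, and the operators $u(q)$ are defined by a spectral measure on $G$ that is absolutely continuous. Furthermore, $\cD$ is invariant under the symmetric operators $p_j$ and under all $u(q)$ with $u\in\cO$. The systems in Proposition~\ref{P1} are regular.

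\begin{theorem}\label{T4}
Suppose that for almost every $x\in G$:
\begin{itemize}\itemsep=0pt
\item[(i)] $\cE(x)=\R^N$;
\item[(ii)] there is no reflection $s$ with $s(x)\in G\setminus\{x\}$ such that $V\circ s$ and $V$ have the same Taylor series at $x$.
\end{itemize}
Then every regular Wigner system for $V$ is canonical. In particular, if $V$ is real analytic on $\R^N$, then all regular Wigner systems are canonical if and only if $V$ has no mirror and is not ruled.
\end{theorem}

\begin{proof}
Let $A\colon\cD\to\cD$ be symmetric and let $\phi,\psi\in\cD$. The bilinear form
\[
(f,g)\mapsto\langle\phi,f(q)Ag(q)\psi\rangle=\langle A\bar f(q)\phi,g(q)\psi\rangle
\]
on $C_c^\infty(G)$ is separately continuous, even for the supremum norm. By the Schwartz kernel theorem it is given by a distribution $k_A$ on $G\times G$. If these distributions vanish for all $\phi,\psi$, then $A=0$. The $\star$-action of $h\in\cO\otimes\cO$ multiplies the kernel by $h(x,y)$.

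In the proof of Proposition~\ref{P2}, polynomials were needed only to deduce \eqref{chain} from $i[\hat E,q_k]=E_k$. We check this step for real $u\in\cO$. By Hadamard's lemma and a partition of unity, $u(x)-u(y)=\sum_ku_k(x,y)d_k$ with $u_k$ smooth on $G\times G$ and $u_k(x,x)=\partial_ku(x)$. So $i[\hat E,u(q)]$ has the kernel $\sum_ku_k\,k_{E_k(q)}$. Each $k_{E_k(q)}$ is a measure on the diagonal, so this is the kernel of $(E\cdot\nabla u)(q)$, as required.

Thus Proposition~\ref{P2} holds with $\cO\otimes\cO$ in place of $\C[x,y]$. The kernels of the $c_{jk}$ are therefore supported in the common zero set $Z\subset G\times G$ of the functions \eqref{I1} and \eqref{I2}. The proof of Lemma~\ref{L1} with $A=\R$ applies to smooth $V$. It shows that $(x,y)\notin Z$ whenever $x$ satisfies (i) and (ii).

Let $g\in C_c^\infty(G)$. The set $Z_g$ of all $x$ with $(x,y)\in Z$ for some $y\in\operatorname{supp}g$ is closed in $G$ and has measure zero. For $f\in C_c^\infty(G\setminus Z_g)$ we have $f(q)c_{jk}g(q)=0$. By absolute continuity $c_{jk}g(q)=0$, and so $c_{jk}=0$.

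For analytic $V$ on $\R^N$, condition (i) holds almost everywhere if $V$ is not ruled, and a reflection as in (ii) would be a mirror. The last statement now follows from Proposition~\ref{P1}.
\end{proof}

\begin{corollary}
Consider an atom with a fixed nucleus of charge $\zeta>0$ and $n$ electrons at $z_1,\dots,z_n\in\R^3$:
\[
V=-\sum_j\frac{\zeta}{|z_j|}+\sum_{j<k}\frac1{|z_j-z_k|}.
\]
Let $G$ be the set of configurations without collisions. Every regular Wigner system for $V$ is canonical if and only if $n\ge3$.
\end{corollary}

\begin{proof}
For $n\le2$, every configuration lies in a plane through the nucleus, and the force is tangent to the space of configurations in that plane. So $\cE(z)\neq\R^{3n}$ for all $z$, and the second construction in Proposition~\ref{P1}, carried out locally, gives a non-canonical system.

Let $n\ge3$. On $\R^n\otimes\R^3$ write $V=\sum_ag_aQ_a^{-1/2}$, with $g_a\ne0$ and $Q_a=|\Pi_az|^2$. Here $\Pi_a$ runs over the orthogonal projections onto $\epsilon_j\otimes\R^3$ and $(\epsilon_j-\epsilon_k)\otimes\R^3$. These projections generate the algebra $\operatorname{End}(\R^n)\otimes1$.

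To verify (i) it is enough to find one point where it holds, because $V$ is analytic and $G$ is connected. Near a generic point of $\ker\Pi_a$ we have
\[
F\cdot\nabla\log Q_a\sim-2g_aQ_a^{-3/2},\qquad F\cdot\nabla\log Q_b=O(Q_a^{-1})\quad(b\ne a).
\]
So at a generic point $z$ the numbers $F\cdot\nabla\log Q_a$ are nonzero and distinct, $\dim\cE(z)$ is maximal, and $z_1,\dots,z_n$ span $\R^3$. Let $\eta\perp\cE(z)$, and let $v\in\cE(z)$ be close to $F(z)$. As in Proposition~\ref{P1}, $F$ is tangent to $z+\cE(z)$ near $z$. Hence, for small $t$,
\[
\sum_ag_a\,\frac{\eta\cdot\Pi_a(z+tv)}{Q_a(z+tv)^{3/2}}=0 .
\]
The $Q_a(z+tv)$ are nonconstant, nonnegative and pairwise non-proportional quadratics in $t$, so no two have a common complex root. Continue the identity analytically towards a root of the $a$th one. The other terms stay bounded, so the numerator of the $a$th term, being of degree at most one, must vanish identically. Therefore $\cE(z)$ contains all $\Pi_az$ and is invariant under all $\Pi_a$. It follows that $\cE(z)\supset\R^n\otimes\operatorname{span}(z_1,\dots,z_n)=\R^{3n}$.

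For (ii), suppose that $V\circ s=V$ near some point. Then this holds on the connected set $G\cap sG$, so $s$ permutes the singular subspaces $\ker\Pi_a$, and $s_0$ permutes the ranges of the $\Pi_a$. Each range shares at least a plane with its mirror image, while two different ranges meet only in $0$. So $s_0$ commutes with all $\Pi_a$. Its $(-1)$-eigenspace is then a line invariant under $\operatorname{End}(\R^n)\otimes1$, which is impossible.
\end{proof}

\section{Conclusion}\label{s8}

For commuting, unconstrained coordinates, Wigner's question has a geometric answer. The equations of motion imply the canonical commutation relations unless the potential has a mirror or is ruled. The harmonic oscillator, for which the question was first studied, is therefore exceptional. For a generic potential, and for atoms from lithium on, the canonical relations follow from the dynamics.

When a polynomial potential is not ruled, the remaining freedom is exactly that of the Dunkl operators. The reflection operators, their group relations and the invariance of the multiplicities all follow from \eqref{HL}. This explains the role of the reflection operator in \eqref{para}, and hence in the models that extend it, such as those of~\cite{JSV}.

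For ruled potentials we have shown that non-canonical solutions always exist, but we have classified them only in the central, scalar case. The solutions constructed in Proposition~\ref{P1} for a ruled potential are reducible. We do not know whether a ruled potential without mirrors can have an irreducible, unconstrained solution that is not canonical. Solutions with non-commuting coordinates are outside the scope of our results.

\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{BHV} Brink L., Hansson T.H., Vasiliev M.A., Explicit solution to the $N$-body Calogero problem, \emph{Phys. Lett.~B} \textbf{286} (1992), 109--111.

\bibitem{BFV} Buchstaber V.M., Felder G., Veselov A.P., Elliptic Dunkl operators, root systems, and functional equations, \emph{Duke Math.~J.} \textbf{76} (1994), 885--911.

\bibitem{DOV} De Bie H., Oste R., Van der Jeugt J., On the algebra of symmetries of Laplace and Dirac operators, \emph{Lett. Math. Phys.} \textbf{108} (2018), 1905--1953, arXiv:1701.05760.

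\bibitem{Dunkl} Dunkl C.F., Differential-difference operators associated to reflection groups, \emph{Trans. Amer. Math. Soc.} \textbf{311} (1989), 167--183.

\bibitem{DX} Dunkl C.F., Xu Y., Orthogonal polynomials of several variables, 2nd ed., Cambridge University Press, 2014.

\bibitem{Dyson} Dyson F.J., Feynman's proof of the Maxwell equations, \emph{Amer.~J. Phys.} \textbf{58} (1990), 209--211.

\bibitem{EG} Etingof P., Ginzburg V., Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism, \emph{Invent. Math.} \textbf{147} (2002), 243--348.

\bibitem{HLW} Hairer E., Lubich C., Wanner G., Geometric numerical integration, 2nd ed., Springer, 2006.

\bibitem{HS} Hojman S.A., Shepley L.C., No Lagrangian? No quantization!, \emph{J.~Math. Phys.} \textbf{32} (1991), 142--146.

\bibitem{Humphreys} Humphreys J.E., Reflection groups and Coxeter groups, Cambridge University Press, 1990.

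\bibitem{JSV} Jafarov E.I., Stoilova N.I., Van der Jeugt J., Deformed $\mathfrak{su}(1,1)$ algebra as a model for quantum oscillators, \emph{SIGMA} \textbf{8} (2012), 025, arXiv:1202.3541.

\bibitem{Junker} Junker G., On the path integral formulation of Wigner--Dunkl quantum mechanics, arXiv:2312.12895.

\bibitem{Klimyk} Klimyk A.U., The $su(1,1)$-models of quantum oscillator, \emph{Ukr.~J. Phys.} \textbf{51} (2006), 1019--1027.

\bibitem{KL} Krause G.R., Lenagan T.H., Growth of algebras and Gelfand--Kirillov dimension, revised ed., American Mathematical Society, 2000.

\bibitem{Manko} Man'ko V.I., Marmo G., Sudarshan E.C.G., Zaccaria F., Wigner's problem and alternative commutation relations for quantum mechanics, \emph{Internat.~J. Modern Phys.~B} \textbf{11} (1997), 1281--1296.

\bibitem{Ohnuki} Ohnuki Y., Kamefuchi S., Quantum field theory and parastatistics, Springer, 1982.

\bibitem{Palev} Palev T.D., Wigner approach to quantization. Noncanonical quantization of two particles interacting via a harmonic potential, \emph{J.~Math. Phys.} \textbf{23} (1982), 1778--1784.

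\bibitem{Poly} Polychronakos A.P., Exchange operator formalism for integrable systems of particles, \emph{Phys. Rev. Lett.} \textbf{69} (1992), 703--705.

\bibitem{Putnam} Putnam C.R., The quantum-mechanical equations of motion and commutation relations, \emph{Phys. Rev.} \textbf{83} (1951), 1047--1048.

\bibitem{Robinson} Robinson D.J.S., A course in the theory of groups, 2nd ed., Springer, 1996.

\bibitem{SV} Stoilova N.I., Van der Jeugt J., Solutions of the compatibility conditions for a Wigner quantum oscillator, \emph{J.~Phys.~A} \textbf{38} (2005), 9681--9687.

\bibitem{Wallach} Wallach N.R., Real reductive groups~I, Academic Press, 1988.

\bibitem{Wigner} Wigner E.P., Do the equations of motion determine the quantum mechanical commutation relations?, \emph{Phys. Rev.} \textbf{77} (1950), 711--712.

\bibitem{Yang} Yang L.M., A note on the quantum rule of the harmonic oscillator, \emph{Phys. Rev.} \textbf{84} (1951), 788--790.

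\end{thebibliography}
\end{document}
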